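\documentclass[11pt,oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[equation]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{Div}

\title[Non-rationality of divisors on 3-fold Fano fibrations]{A short proof of bounded non-rationality of divisors on 3-fold Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,B)\to Z$ be a 3-fold log Fano fibration with $\dim Z\ge 1$. Birkar and Loginov proved that a component of $B$ which lies in a fibre and has coefficient $\ge t>0$ is birationally ruled over a curve whose gonality, and for $t>\frac12$ also whose genus, is bounded in terms of $t$. We give a short proof, by intersecting the component with one rational surface on one birational model. The bounds obtained are $\frac3t-1$ and $\frac{2}{2t-1}-1$, and each is attained for infinitely many $t$.
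\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed of characteristic zero. Rationality of del Pezzo surfaces can be lost in a limit, as when cubic surfaces specialise to the cone over a plane cubic. Such a limit is still birational to $\PP^1\times C$ for some curve $C$, and the gonality $\gon(C)$ and the genus $g(C)$ record how much has been lost.

Birkar and Loginov \cite{BL21} bounded these two numbers in terms of a log canonical threshold. Birkar and Qu \cite{BQ24} later treated fibrations of any dimension over a curve, using boundedness of Fano varieties, complements and toroidal geometry. Their constants also depend on the singularities of the general fibre, so their theorem does not contain that of \cite{BL21}.

The purpose of this note is to give a simpler proof of the 3-fold results of \cite{BL21}, with explicit constants. We start with del Pezzo fibrations, which is the case of \cite[Theorem 1.1]{BL21}.

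\begin{thm}\label{t-dP}
Let $X\to Z$ be a klt Fano fibration from a 3-fold onto a curve. Let $D$ be the reduction of an irreducible fibre, and let $t>0$ be a real number such that $(X,tD)$ is lc. Then there is a smooth projective curve $C$ such that
\begin{enumerate}
\item $D$ is birational to $\PP^1\times C$, and $\gon(C)\le \frac3t-1$;
\item $g(C)\le \frac{2}{2t-1}-1$ when $t>\frac12$;
\item in particular, $g(C)\le 1$ when $t=1$.
\end{enumerate}
\end{thm}

The general statement puts no condition on the fibre and allows any base of positive dimension. It contains \cite[Theorems 1.2 and 1.3]{BL21}.

\begin{thm}\label{t-main}
Let $(X,B)\to Z$ be either a dlt log Fano fibration or a Fano type log Calabi-Yau fibration, with $\dim X=3$ and $\dim Z\ge 1$. Let $t>0$ be a real number, and let $D$ be a prime divisor on $X$ which maps to a point of $Z$ and satisfies $B\ge tD$. Then there is a smooth projective curve $C$ such that
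\begin{enumerate}
\item $D$ is birational to $\PP^1\times C$, and $\gon(C)\le \frac3t-1$;
\item $g(C)\le \frac{2}{2t-1}-1$ when $t>\frac12$;
\item in particular, $g(C)\le 1$ when $t=1$.
\end{enumerate}
\end{thm}

Here is the argument in outline. We enlarge the boundary so that it has a single lc place $S$, lying in the same fibre as $D$. This $S$ is a rational surface. An MMP on $-S$ has to contract $D$, and on the model just before that step $S$ meets the rulings of $D$. So a resolution of $D$ carries a curve $\Sigma$ which dominates $C$ and maps into $S$, and it is enough to bound $\Sigma$. If the image of $\Sigma$ is a curve, then by adjunction it is a boundary curve on a rational log Calabi-Yau surface, and such curves are easy to bound. Suppose the image is a point. After a local cover, $\Gamma=S\cap D$ is a Cartier divisor on both surfaces. Viewed on $D$, the multiplicity and the $\delta$-invariant of $\Gamma$ bound the gonality and the genus of $\Sigma$. Viewed on $S$, these two invariants are bounded by the klt condition.

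Several ingredients come from \cite{BL21}: creating an lc place $S$ in the fibre, running an MMP on $-S$, and applying adjunction to reach a curve on a surface. The computation in Lemma \ref{l-global} is a condensed form of the rational case of \cite[Proposition 4.4]{BL21}, where the same constants appear for surfaces. We make the lc place unique by the usual tie-breaking for Koll\'ar components, as in \cite[Lemma 1]{Xu14}; see also \cite[\S 2]{JQ26}. No novelty is claimed for the elementary Lemma \ref{l-section}, whose second part is close to Morales' formula for the $\delta$-invariant \cite{Mo83} and to Tomaru's work on the pencil genus \cite{To07}.

The difference from \cite{BL21} is that $D$ is kept as a divisor, and the bounds are read off from the curve $S\cap D$ and its singularities. In \cite{BL21} one works with the centre of $D$ on a dlt model. When this centre is a point, one runs another MMP from a log resolution and follows the centre through all its flips and divisorial contractions (\S 5.3 and Steps 4--8 of \S 6 there). That MMP and its case analysis are not needed here. Neither are dlt models, the count of fibre components in \cite[Lemma 5.3]{BL21}, rational chain connectedness of fibres, the canonical bundle formula, ruled surfaces over elliptic curves, or a separate argument for $t=1$. No result of \cite{BL21} is assumed.

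\section{Examples}

The first example shows that the constants are attained. The second shows why the singularities of $S\cap D$ enter the proof.

\begin{exam}
We use the construction of \cite[Examples 2.1 and 2.3]{BL21}. Let $P$ be a klt del Pezzo surface, and let $C$ be a smooth curve in its smooth locus with $K_P+tC\sim_\Q 0$ and $t\le 1$. On $X'=P\times\A^1$ put $B'=P\times\{0\}+t(C\times\A^1)$. Let $X\to X'$ be the blowup of $C\times\{0\}$, with exceptional divisor $D$, and let $K_X+B$ be the pullback of $K_{X'}+B'$. Then $(X,B)\to\A^1$ is a log Calabi-Yau fibration, and $D$ is ruled over $C$ and has coefficient $t$. Pulling back $K_{X'}+(1-\epsilon)B'$ for small $\epsilon>0$ shows that $X$ is of Fano type over $\A^1$.

For a curve of degree $d\ge 3$ in $P=\PP^2$ we get $t=\frac3d$ and $\gon(C)=d-1=\frac3t-1$. For a general curve of degree $2n$ in $P=\PP(1,1,n)$, $n\ge 2$, we get $t=\frac12+\frac1n$ and $g(C)=n-1=\frac{2}{2t-1}-1$.
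\end{exam}

\begin{exam}
Let $D\subset\A^3$ be the cone over a smooth plane curve $C$ of degree $d\ge 3$, and let $S$ be a general plane through the vertex. Every ruling meets $S$, but $\Gamma=S\cap D$ is a union of $d$ lines, so no component of $\Gamma$ dominates $C$. However, $\Gamma$ has multiplicity $d\ge\gon(C)$ and $\delta$-invariant $\binom d2\ge g(C)$ at the vertex, and $(S,b\Gamma)$ is klt only if $d<\frac2b$.
\end{exam}

\section{Preliminaries}

We fix terminology and list the standard results to be used. Varieties are quasi-projective, and boundaries have real coefficients.

\subsection{Pairs and fibrations}\label{ss-pairs}
The terms lc, klt, plt and dlt are as in \cite{KM98}. We write $\mu_DB$ for the coefficient of $D$ in $B$, and $a(D,X,B)$ for the log discrepancy. An \emph{lc place} is a prime divisor over $X$ with log discrepancy zero.

Let $(X,B)$ be lc and let $X\to Z$ be a contraction, that is, a projective morphism under which $\OO_X$ pushes forward to $\OO_Z$. We call $(X,B)\to Z$ a \emph{log Fano fibration} if $-(K_X+B)$ is ample over $Z$, omitting ``log'' when $B=0$. We call it a \emph{log Calabi-Yau fibration} if $K_X+B\sim_\R 0$ over $Z$. The variety $X$ is \emph{of Fano type} over $Z$ if $-(K_X+\Theta)$ is ample over $Z$ for some klt pair $(X,\Theta)$. One may replace ``ample'' by ``nef and big'' here.

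If $(X,B)$ is dlt, then there is an ample $H$ such that for all small $\epsilon>0$ one can find a klt pair $(X,B')$ with $B'\ge(1-\epsilon)B$ and $B'\equiv B+\epsilon H$ \cite[Proposition 2.43]{KM98}. The klt and plt properties are preserved by pulling back along finite covers which are \'etale in codimension one \cite[Proposition 5.20]{KM98}.

\subsection{Minimal model program}\label{ss-mmp}
We need three facts.
\begin{itemize}
\item[(a)] Let $X$ be $\Q$-factorial and of Fano type over $Z$. Then every divisor on $X$ has a terminating MMP over $Z$, and all its models are $\Q$-factorial and of Fano type over $Z$ (\cite[Corollary 1.3.2]{BCHM10}; cf.\ \cite[Lemma 2.8]{PS09}).
\item[(b)] Let $(X,B)$ be klt and let $a(S,X,B)<1$. Then there is a birational contraction $Y\to X$ such that $Y$ is $\Q$-factorial, $S$ is a divisor on $Y$, and no divisor other than $S$ is exceptional \cite[Corollary 1.4.3]{BCHM10}.
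\item[(c)] Let $(Y,\Theta)$ be klt. The exceptional divisor of a $(K_Y+\Theta)$-negative divisorial contraction is covered by a family of contracted rational curves \cite[Theorem 1]{Ka91}.
\end{itemize}

\subsection{Adjunction}\label{ss-adj}
Let $(Y,\Delta)$ be plt and let $S$ be a component of $\lfloor\Delta\rfloor$. Then $S$ is normal and disjoint from the other components of $\lfloor\Delta\rfloor$, and $(K_Y+\Delta)|_S=K_S+\Delta_S$ for a klt pair $(S,\Delta_S)$. Suppose $\Delta\ge S+bD$, where $b>0$ and $D$ is an effective $\Q$-Cartier divisor. If $T$ is a prime divisor on $S$ and $n$ is the Cartier index of $S$ at the generic point of $T$, then
\begin{equation}\label{e-diff}
\mu_T\Delta_S\ \ge\ 1-\tfrac1n+b\,\mu_T(D|_S).
\end{equation}
See \cite[\S 3]{Sh92} or \cite[Chapters 16 and 17]{K92}.

\subsection{Surfaces}\label{ss-surf}
A projective surface of Fano type over a point is rational \cite{Zh06}. A klt surface singularity is, \'etale locally, the quotient of a smooth surface by a finite group which fixes one point and acts freely elsewhere \cite[Proposition 4.18]{KM98}.

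Let $\Gamma$ be an effective integral divisor on a smooth surface $U$, with $(U,\frac12\Gamma)$ klt. The local double covers branched along $\Gamma$ are klt hypersurfaces, hence Du Val. So every singular point of $\Gamma$ is one of the simple singularities below \cite[II.8 and III.7]{BHPV04}. Its lc threshold is $\frac12+\frac1h$, the sum of the weights of $u,v$ for which the equation has degree one.
\[
\begin{array}{c|ccccc}
 & A_n & D_n\ (n\ge 4) & E_6 & E_7 & E_8\\ \hline
\text{equation} & u^2+v^{n+1} & u^2v+v^{n-1} & u^3+v^4 & u^3+uv^3 & u^3+v^5\\
h & n+1 & 2n-2 & 12 & 18 & 30\\
\delta & \lceil n/2\rceil & \lfloor n/2\rfloor+1 & 3 & 4 & 4
\end{array}
\]
Here $\delta$ is the invariant recalled in \ref{ss-curves}. We only use that $\delta\le h/2$ in every case.

\subsection{Invariants of curves}\label{ss-curves}
For an integral curve $C$, we let $g(C)$ be its geometric genus and $\gon(C)$ the least degree of a non-constant rational function on it. If $\Sigma\dashrightarrow C$ is dominant of degree $m$, then $g(C)\le g(\Sigma)$ and
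\[
\gon(C)\le\gon(\Sigma)\le m\gon(C),
\]
see \cite[Proposition A.1]{Po07}.

For a closed point $p$ of a scheme $\Gamma$ of pure dimension one, put
\[
e(\Gamma,p)=\min_{y\in\mathfrak m_p}\ \dim_k\OO_{\Gamma,p}/(y).
\]
This is the multiplicity if $\Gamma$ has no embedded points. If $\Gamma$ is reduced, $\delta(\Gamma,p)$ denotes the codimension of $\OO_{\Gamma,p}$ in its normalisation. Both numbers depend only on the completed local ring.

\section{Dimension two}

All the numerical bounds come from three lemmas on surfaces. The first is global and the other two are local.

\begin{lem}\label{l-global}
Let $(S,\Delta)$ be a pair such that $S$ is a projective rational surface and $K_S+\Delta\equiv 0$. Let $T$ be a prime divisor with $\Delta\ge cT$, where $0<c\le 1$. Then $\gon(T)\le\frac3c-1$. If $c>\frac12$, then $g(T)\le\frac{2}{2c-1}-1$.
\end{lem}

\begin{proof}
We may suppose that $T$ is not rational. Pull $K_S+\Delta$ back to the minimal resolution, and then push it down to $\PP^2$ or a Hirzebruch surface $\mathbb F_n$. This keeps $\Delta$ effective and does not contract $T$. So we may take $S=\PP^2$ or $S=\mathbb F_n$.

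On $\PP^2$ the degree $d$ of $T$ satisfies $3\le d\le\frac3c$, so $\gon(T)\le d-1\le\frac3c-1$. If $c>\frac12$, then $d=3,4,5$. In these cases $g(T)$ is at most $1,3,6$, while $\frac{2}{2c-1}-1$ is at least $1,3,9$, respectively.

On $\mathbb F_n$ write $T\sim as+rf$, where $f$ is a fibre and $s$ is a section with $s^2=-n$. As $T$ is not rational, $a\ge 2$ and $T\cdot s=r-an\ge 0$. Intersecting $\Delta-cT$ with the nef classes $f$ and $s+nf$ gives $ca\le 2$ and $cr\le n+2$. Thus $\gon(T)\le a\le\frac2c\le\frac3c-1$. If $c>\frac12$, then $a\in\{2,3\}$, and $cr\le n+2\le\frac r2+2$ gives $r\le\frac{4}{2c-1}$. Using first $n\ge cr-2$ and then this bound on $r$, we get
\[
p_a(T)=(a-1)\Big(r-1-\frac{an}{2}\Big)\le(a-1)\Big(r\Big(1-\frac{ac}{2}\Big)+a-1\Big)\le\frac{(a-1)(4-a)}{2c-1}-(a-1).
\]
The claim follows since $(a-1)(4-a)=2$.
\end{proof}

In the next lemma, a resolution of a reducible surface means the disjoint union of resolutions of its components.

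\begin{lem}\label{l-section}
Let $D$ be a reduced surface, let $\rho\colon\wt D\to D$ be a resolution, and let $\Sigma\subset\wt D$ be an integral curve contracted to a point $p$. Let $\Gamma$ be an effective Cartier divisor on $D$ passing through $p$. Then
\begin{enumerate}
\item $\gon(\Sigma)\le e(\Gamma,p)$;
\item $g(\Sigma)\le\delta(\Gamma,p)$ if $\Gamma$ is reduced.
\end{enumerate}
\end{lem}

\begin{proof}
Shrink $D$ so that it is affine and $\Gamma$ is defined by a function $x$.

(i) Put $e=e(\Gamma,p)$ and choose $y\in\mathfrak m_p$ with $\dim_k\OO_{D,p}/(x,y)=e$. Let $K$ be the function field of the component of $\wt D$ containing $\Sigma$, with the valuation $\operatorname{ord}_\Sigma$. The map to $\A^2$ given by $(x,y)$ is quasi-finite at $p$, so $K$ is a finite extension of $L=k(x,y)$. The induced valuation on $L$ is divisorial and centred at the origin. By Zariski's lemma \cite[Lemma 2.45]{KM98}, it belongs to an exceptional curve of a sequence of point blowups of $\A^2$. Its residue field is therefore $k(\PP^1)$.

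Let $\wh L\subset\wh K$ be the completions. The natural map $\wh\OO_{D,p}\to\wh K$ sends $k[[x,y]]$ into $\wh L$, and $\wh\OO_{D,p}$ is generated by $e$ elements as a $k[[x,y]]$-module. So the $\wh L$-span of the image is a domain of dimension at most $e$ over $\wh L$. Hence it is a field. It contains $K$, so its residue field is $k(\Sigma)$. The residue degree is at most the degree, so $[k(\Sigma):k(\PP^1)]\le e$.

(ii) Shrinking $D$ and blowing up $\wt D$, we may suppose that $\Gamma\setminus\{p\}$ and the birational transform $\wt\Gamma$ of $\Gamma$ are smooth. Note that $D$ is smooth at the generic points of $\Gamma$, because $\Gamma$ is reduced and Cartier. So on $\wt D$ we have $\Div(x)=\wt\Gamma+E$, where $E\ge\Sigma$ is contracted by $\rho$. Writing $\OO=\OO_{\wt D}$, we get $\OO(E)\simeq\OO(-\wt\Gamma)$ and two exact sequences
\[
0\to\OO(E)\to\OO\to\OO_{\wt\Gamma}\to 0,\qquad\quad 0\to\OO\to\OO(E)\to\OO_E(E)\to 0.
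\]
As $D$ is affine, coherent sheaves on $\wt D$ have finite-dimensional $H^1$ and zero $H^2$.

The image of $H^0(\OO)$ in $H^0(\OO_{\wt\Gamma})$ contains $H^0(\OO_\Gamma)$, so the first sequence gives
\[
h^1(\OO(E))\le h^1(\OO)+\delta(\Gamma,p).
\]
Next, $H^0(\OO_E(E))=0$ for any nonzero effective divisor $E$ contracted by $\rho$. Indeed, by negative definiteness $E=E'+P$ with $E'\ge 0$, $P$ prime and $E\cdot P<0$, and we apply induction to $0\to\OO_{E'}(E')\to\OO_E(E)\to\OO_P(E)\to 0$. So the second sequence gives
\[
h^1(\OO(E))=h^1(\OO)+h^1(\OO_E(E)).
\]
Finally, the map $\OO_E(E)\simeq\OO_E(-\wt\Gamma)\to\OO_\Sigma$ of sheaves on the curve $E$ has cokernel of finite length, so it is surjective on $H^1$. Therefore
\[
g(\Sigma)\le h^1(\OO_\Sigma)\le h^1(\OO_E(E))\le\delta(\Gamma,p).\qedhere
\]
\end{proof}

\begin{lem}\label{l-klt}
Let $\Gamma$ be an effective Cartier divisor on a normal surface $S$, and let $p\in\Gamma$. Suppose $(S,b\Gamma)$ is klt, where $b>0$. Then
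\begin{enumerate}
\item $e(\Gamma,p)<\frac2b$;
\item if $b>\frac12$, then $\Gamma$ is reduced and $\delta(\Gamma,p)<\frac{1}{2b-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \ref{ss-surf} we may take $S=U/G$, where $U$ is smooth and the finite group $G$ fixes a point $q$ over $p$ and acts freely elsewhere. Let $\Gamma_U$ be the pullback of $\Gamma$. Then $(U,b\Gamma_U)$ is klt, and blowing up $q$ shows that $\mult_q\Gamma_U<\frac2b$.

(i) Choose $\lambda\in\mathfrak m_q\setminus\mathfrak m_q^2$ so that none of the curves $g^*\lambda=0$, $g\in G$, is tangent to $\Gamma_U$ at $q$. The product $y=\prod_{g\in G}g^*\lambda$ descends to $S$. By the projection formula for local intersection numbers,
\[
\dim_k\OO_{\Gamma,p}/(y)=\frac{1}{|G|}\sum_{g\in G}\big(\Gamma_U\cdot\Div(g^*\lambda)\big)_q=\mult_q\Gamma_U<\frac2b.
\]

(ii) The coefficients of $b\Gamma$ are less than $1$, so $\Gamma$ and $\Gamma_U$ are reduced. The ring $\OO_{\Gamma,p}$ and its normalisation are the $G$-invariants of $\OO_{\Gamma_U,q}$ and of its normalisation. Hence $\delta(\Gamma,p)\le\delta(\Gamma_U,q)$. If $\Gamma_U$ is smooth at $q$, this is zero. Otherwise \ref{ss-surf} gives $b<\frac12+\frac1h$, and so $\delta(\Gamma_U,q)\le\frac h2<\frac{1}{2b-1}$.
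\end{proof}

\section{Preparations}

We now construct the model on which the proof takes place. In this section $(X,B)\to Z$ is a klt log Fano fibration with $\dim X=3$, the base $Z$ is affine of positive dimension, and $z\in Z$ is a closed point. A prime divisor and its birational transforms are denoted by the same letter.

\subsection{A unique lc place}

\begin{lem}\label{l-tie}
There are a birational contraction $Y\to X$ and a plt pair $(Y,\Delta)$ such that
\begin{itemize}
\item $Y$ is $\Q$-factorial and of Fano type over $Z$,
\item $K_Y+\Delta\sim_\R 0$, and the pushdown of $\Delta$ to $X$ is $\ge B$,
\item $S=\lfloor\Delta\rfloor$ is a prime divisor mapping to $z$.
\end{itemize}
\end{lem}

\begin{proof}
Take a log resolution $\pi\colon W\to X$ of $(X,B)$ and of the ideal $\mathfrak m_z\OO_X$, carrying an effective exceptional divisor $E$ with $-E$ ample over $X$. Write $K_W+B_W=\pi^*(K_X+B)$ and $\mathfrak m_z\OO_W=\OO_W(-F)$. Then $F$ is supported on the fibre over $z$, and $-F$ is globally generated.

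For small $\epsilon>0$, the coefficients of $B_W+\epsilon E$ are less than $1$ and $-(K_W+B_W+\epsilon E)$ is ample. Choose $c>0$ so that the largest coefficient of $B_W+\epsilon E+cF$ is $1$. Keep one component $S$ with coefficient $1$, which is necessarily a component of $F$, and slightly lower the other coefficients equal to $1$. We obtain $\Lambda\ge B_W$ with $-(K_W+\Lambda)$ ample.

Take a general effective $A\sim_\R-(K_W+\Lambda)$ with coefficients less than $1$, and put $\Delta_X=\pi_*(\Lambda+A)\ge B$. Then $K_X+\Delta_X\sim_\R 0$, and its pullback is $K_W+\Lambda+A$. So $(X,\Delta_X)$ is lc and $S$ is its only lc place.

For small $\eta>0$ put $B_\eta=(1-\eta)\Delta_X+\eta B$. Then $(X,B_\eta)$ is klt, $-(K_X+B_\eta)$ is ample, and $a(S,X,B_\eta)<1$. Let $Y\to X$ be given by \ref{ss-mmp}(b). The pullback of $K_X+B_\eta$ shows that $Y$ is of Fano type over $Z$. Define $K_Y+\Delta$ as the pullback of $K_X+\Delta_X$.
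\end{proof}

\subsection{A rational surface meeting the rulings}

\begin{lem}\label{l-model}
Let $D$ be a non-rational prime divisor on $X$ mapping to $z$, with $B\ge bD$ for some $b>0$. Then there is a $\Q$-factorial plt pair $(Y,\Delta)$, projective over $Z$ and birational to $X$ over $Z$, such that
\begin{itemize}
\item $D$ is a divisor on $Y$,
\item $K_Y+\Delta\sim_\R 0$ and $\Delta\ge S+bD$, where $S$ is a projective rational surface,
\item $D$ is covered by a family of rational curves $\ell$ with $S\cdot\ell>0$.
\end{itemize}
\end{lem}

\begin{proof}
Start from the pair in Lemma \ref{l-tie} and run an MMP on $-S$ over $Z$. The divisor $S$ is positive on every contracted curve. So $S$ is never contracted, by the negativity lemma. Also, all contracted curves lie over $z$, so no Mori fibre space occurs. The log canonical divisor is $\R$-linearly trivial, so log discrepancies do not change and all the pairs in the MMP are plt. Let $(Y',\Delta')$ be the last one. On it, $-S$ is nef over $Z$.

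We check that $S$ is rational. Pick a klt pair $(Y',\Theta)$ with $-(K_{Y'}+\Theta)$ ample, and put $\Theta'=\Theta+(1-\mu_S\Theta)S$. As $-S$ is nef, $-(K_{Y'}+\Theta')$ is ample too. For small $\epsilon>0$, the pair $(Y',(1-\epsilon)\Delta'+\epsilon\Theta')$ is then plt and log Fano over $Z$, and $S$ has coefficient $1$ in it. By adjunction the projective surface $S$ is of Fano type, hence rational.

Next, $S$ is the whole fibre of $Y'\to Z$ over $z$. Otherwise this connected fibre would contain a curve meeting $S$ but not contained in $S$, although $-S$ is nef. Since $D\ne S$, some step of the MMP contracts $D$. Let $(Y,\Delta)$ be the pair just before that step. By \ref{ss-mmp}(c), $D$ is covered by rational curves contracted in that step, and $S$ is positive on them.
\end{proof}

\section{Proof of main results}

It remains to apply the lemmas of Section 4 to the intersection of $S$ and $D$.

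\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{Step 1}.
We have $t\le 1$, so if $D$ is rational we can take $C=\PP^1$. Suppose $D$ is not rational. The curve $C$, if it exists, is determined by $D$. So it is enough to prove (i) and (ii) with $t$ replaced by an arbitrary $b\in(0,t)$, and then let $b$ tend to $t$. Part (iii) is the case $t=1$ of (ii).

Replace $Z$ by an affine neighbourhood of the image $z$ of $D$. There is a klt log Fano fibration $(X,B')\to Z$ with $B'\ge bD$. In the dlt case this follows from \ref{ss-pairs}. In the log Calabi-Yau case take $B'=(1-\epsilon)B+\epsilon\Theta$, where $(X,\Theta)$ is klt and log Fano over $Z$ and $\epsilon>0$ is small. Let $(Y,\Delta)$ and $S$ be given by Lemma \ref{l-model} applied to $(X,B')$. From now on $D$ is regarded as a divisor on $Y$.

\medskip
\emph{Step 2}.
Let $\rho\colon\wt D\to D$ be a resolution. The surface $\wt D$ is uniruled and not rational. So it is birational to $\PP^1\times C$ with $g(C)\ge 1$, and the projection $\wt D\to C$ is a morphism. Take a curve $\ell$ as in Lemma \ref{l-model} through a general point of $D$. Its birational transform $\wt\ell$ is rational, hence is a general fibre of $\wt D\to C$. Since $\rho^*S\cdot\wt\ell=S\cdot\ell>0$, some component $\Sigma$ of the effective $\Q$-divisor $\rho^*S$ dominates $C$. By \ref{ss-curves}, it suffices to show that
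\begin{equation}\label{e-goal}
\gon(\Sigma)\le\frac3b-1,\qquad\text{and}\qquad g(\Sigma)\le\frac{2}{2b-1}-1\ \ \text{if } b>\frac12.
\end{equation}
The image $\rho(\Sigma)$ is a curve or a point of $S\cap D$.

\medskip
\emph{Step 3}.
Suppose $T=\rho(\Sigma)$ is a curve, and let $m$ be the degree of $\Sigma\to T$. Write $K_S+\Delta_S=(K_Y+\Delta)|_S\equiv 0$, and let $n$ be the Cartier index of $S$ at the generic point of $T$. Then $\mu_\Sigma\rho^*S\ge\frac1n$. The cycles $D|_S$ and $\rho_*\rho^*S$ both equal the intersection cycle $S\cdot D$ \cite[Proposition 2.3(c) and Theorem 2.4]{Fu98}, so $\mu_T(D|_S)\ge\frac mn$. As $(S,\Delta_S)$ is klt, \eqref{e-diff} gives
\[
0<1-\mu_T\Delta_S\le\frac{1-mb}{n}.
\]
Thus $mb<1$ and $\mu_T\Delta_S\ge mb$. By Lemma \ref{l-global} with $c=mb$,
\[
\gon(\Sigma)\le m\gon(T)\le\frac3b-m\le\frac3b-1.
\]
If $b>\frac12$, then $m=1$, and the same lemma gives $g(\Sigma)=g(T)\le\frac{2}{2b-1}-1$.

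\medskip
\emph{Step 4}.
Suppose $p=\rho(\Sigma)$ is a point. Replace $Y$ by an affine neighbourhood of $p$ on which $NS=\Div(\alpha)$ and $ND=\Div(\beta)$ for some integer $N>0$. Let $Y'\to Y$ be the normalisation of $Y$ in the field $k(Y)(\alpha^{1/N},\beta^{1/N})$. This finite cover is \'etale in codimension one. So the pullbacks $S'=\Div(\alpha^{1/N})$ and $D'=\Div(\beta^{1/N})$ of $S$ and $D$ are reduced Cartier divisors, and $(Y',S'+bD')$ is plt.

Extend $\operatorname{ord}_\Sigma$ to the function field of a component of $D'$. This gives a curve $\Sigma'$ on a resolution of $D'$ which dominates $\Sigma$ and is contracted to a point $p'$ over $p$. The scheme $\Gamma=S'\cap D'$ contains $p'$ and is a Cartier divisor on both $D'$ and $S'$. By \ref{ss-adj}, $S'$ is normal and $(S',b\Gamma)$ is klt. Applying Lemma \ref{l-section} on $D'$ and Lemma \ref{l-klt} on $S'$, we get
\[
\gon(\Sigma)\le\gon(\Sigma')\le e(\Gamma,p')<\frac2b,
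\]
and, if $b>\frac12$,
\[
g(\Sigma)\le g(\Sigma')\le\delta(\Gamma,p')<\frac{1}{2b-1}.
\]
Since $b<1$, these inequalities imply \eqref{e-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-dP}]
A multiple of $D$ is a fibre, so $D$ is $\Q$-Cartier and numerically trivial over $Z$. Hence $(X,bD)\to Z$ is a klt log Fano fibration for every $b\in(0,t)$. Apply Theorem \ref{t-main} to it and let $b$ tend to $t$.
\end{proof}

\end{document}
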